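\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{hypothesis}{Hypothesis}

\title{Which Edge Is Violated First? A Short Proof for $k$-Independent Set in Sparse Hypergraphs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for $k$-Independent Set in Sparse Hypergraphs}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Graph algorithms analysis}
\keywords{independent set, hypergraphs, sparsity, deletion--contraction}

\begin{document}
\maketitle

\begin{abstract}
Suppose that we look for an independent set of constant size $k$ in a hypergraph with $n$ vertices and $m$ edges. How much do we gain if $m$ is small? Fritsch, K\"unnemann, Redzic and Stie{\ss} gave an algorithm with running time $O(\min\{n^{\omega k/3}+m^{k/3},n^k\})$ for $k$ divisible by $3$, together with matching reductions from clique and hyperclique detection. Their algorithm uses inclusion--exclusion over matchings, a procedure for resolving intersections of edges, and an induction on the arity.

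We give a proof that needs none of the three. Classifying vertex sets by the first edge they contain yields at most $m$ instances of the same problem, each with parameter at most $k-3$, and the time bound follows by a short induction on $k$. Changing only the order of the edges gives their finer bound in terms of the arity distribution. We also prove all the accompanying lower bounds. As the hyperclique hypothesis has since been refuted, we obtain these from unconditional reductions.
\end{abstract}

\section{Introduction}

How much harder does a graph problem become when we add a few \emph{hyper}edges? Ne\v{s}et\v{r}il and Poljak~\cite{NP85} count the independent sets of size $k$ in a graph in time $O(n^{\omega k/3})$, where $3$ divides $k$ and $\omega$ is the matrix multiplication exponent. They cut a solution into three parts and check the parts in pairs. An edge of arity $3$ can meet all three parts and so escape every check. Recently, Fritsch, K\"unnemann, Redzic and Stie{\ss}~\cite{FKRS26} showed that $O(n^\omega)$ hyperedges can nevertheless be accommodated at no asymptotic cost. The purpose of this note is to give a short explanation of their result.

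\subsection{Result: $k$-Independent Set in Sparse Hypergraphs}

A vertex set of a hypergraph is \emph{independent} if it contains no edge. The $k$-Independent Set problem ($k$-IS) asks for an independent set of size $k$. Edges of arity above $k$ are irrelevant, so we take all arities to lie between $2$ and $k$. If $m=o(n^2)$, a solution exists for all large $n$, because each edge lies in only $O(n^{k-2})$ of the $\binom nk$ candidates. The interesting range is thus $m=\Theta(n^\gamma)$ with $2\le\gamma\le k$.

We reprove the main result on this problem, \cite[Theorem~1]{FKRS26}, in the following explicit form. (The results of that paper on other Boolean CSPs are not our subject.)

\begin{theorem}[Fritsch, K\"unnemann, Redzic and Stie{\ss}]\label{thm:main}
Let $k\ge3$ and $B=\min\{n^{\omega k/3}+m^{k/3},\,n^k\}$.
\begin{enumerate}
\item $k$-IS in hypergraphs with $n$ vertices and $m$ edges can be solved in time $O(n^2B)$, and in time $O(B)$ if $3$ divides $k$.
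\item Let $2\le\gamma\le k$ and $\varepsilon>0$. If the instances with $m=\Theta(n^\gamma)$ can be solved in time $O(B/n^\varepsilon)$, then the $k$-Clique Hypothesis or the $3$-Uniform Hyperclique Hypothesis fails.
\end{enumerate}
\end{theorem}

The second part needs a comment. After \cite{FKRS26} appeared, the $3$-Uniform Hyperclique Hypothesis was refuted by Fischer~\cite{Fischer26}, by Alman, Li, Pant, Pratt and Williams~\cite{ALPPW26}, and by Chan, Itakura, Ma and Yu~\cite{CIMY26}. A refutation of the $k$-Clique Hypothesis has also been announced (see the references in~\cite{JMN26}). Read literally, the second part is therefore now vacuous, and it is no longer evidence of optimality. We make no use of these refutations. We derive the second part from reductions that hold for every running time exponent (Theorem~\ref{thm:reductions}) and so remain meaningful.

\subsection{Detailed Results and Technical Overview}

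\paragraph*{The Earlier Algorithm}
The only previous proof we know of is the one in~\cite{FKRS26}. It counts the independent $k$-sets of the graph formed by the edges of arity $2$, and subtracts the number of those that contain a larger edge. To this end it orders the edges, and associates with each large edge $e$ the sets that contain $e$ but no earlier edge \emph{intersecting $e$}. These classes overlap, so their union is counted by inclusion--exclusion. One then shows that only matchings contribute, and evaluates each term by a procedure that resolves intersections. This settles arity $3$, and an induction on the arity handles the general case.

\paragraph*{Excluding All Earlier Edges}
We associate with $e$ the sets that contain $e$ and \emph{no earlier edge at all}. These classes are disjoint, so their sizes simply add up. They may look harder to count, since they involve many more hyperedges. However, each class is again an instance of our problem: delete the vertices of $e$ from the earlier edges, and count independent sets of size $k-|e|\le k-3$. The number of edges does not grow. Up to the cost of writing down the instances, this gives
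\[
T(k)\le O(n^{\omega k/3})+m\cdot T(k-3),
\]
and hence $T(k)=O((n^\omega+m)^{k/3})$. The argument treats all arities alike.

\paragraph*{Taking the Arity Distribution into Account}
Let $m_i$ be the number of edges of arity $i$. Theorem~\ref{thm:main} is refined in~\cite{FKRS26} by the next two results, which we also reprove.

\begin{theorem}[Arity-Sensitive Algorithm]\label{thm:arity-algo}
If $3$ divides $k$, then $k$-IS can be solved in time
\[
O\Big(n^{\omega k/3}+\sum_{i=3}^k\min\big\{m_i^{\lceil (k-i+3)/3\rceil},\ m_in^{k-i}\big\}\Big).
\]
\end{theorem}

\begin{theorem}[Arity-Sensitive Hardness]\label{thm:arity-lb}
Fix $3\le h\le k$, exponents $\gamma_i\in[2,i]$ for $3\le i\le h$, and $\varepsilon>0$. Consider $k$-IS in hypergraphs of arity at most $h$ with $m_2=\Theta(n^2)$ and $m_i=\Theta(n^{\gamma_i})$ for $3\le i\le h$.
\begin{enumerate}
\item Time $O(n^{\omega k/3-\varepsilon})$ refutes the $k$-Clique Hypothesis.
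\item If $\gamma_i\le3$, time $O(m_i^{(k-i+3)/3-\varepsilon})$ refutes the $3$-Uniform Hyperclique Hypothesis.
\item If $\gamma_i\ge3$, time $O(m_in^{k-i-\varepsilon})$ refutes the $\lfloor\gamma_i\rfloor$-Uniform Hyperclique Hypothesis.
\end{enumerate}
\end{theorem}

For Theorem~\ref{thm:arity-algo}, we list the rare arities before the frequent ones, so that only $O(n^2+m_i)$ edges precede an edge of arity $i$. For Theorem~\ref{thm:arity-lb}, one construction serves both hyperclique bounds.

\paragraph*{Origin of the Ideas}
Our recurrence is the known deletion--contraction identity for the independence polynomial, applied to one edge after another. It appears for graphs in Hoede and Li~\cite[Theorem~3.9]{HL94} and for hypergraphs in Trinks~\cite[Sections~3 and~6]{Trinks14}; see also~\cite{GMPST22}. Splitting a union by the first event that occurs is equally standard, for instance in network reliability~\cite{Abraham79}.

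Subtracting from a graph count, ordering the edges, and shrinking an edge $e'$ to $e'\setminus e$ all occur in~\cite{FKRS26}, which traces the combination of inclusion--exclusion with fast clique counting to~\cite{VWWY15}. Our lower bounds use the sparse embedding of~\cite{FKRS26} and a variant of its dummy vertices. Our contribution is the observation that the plain recurrence already achieves the time bounds, so the simplification lies mainly in the algorithms.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $I_k(H)$ for the number of independent sets of size $k$ in $H$. Throughout, $k$ is a constant and $n\ge k$. Input hypergraphs have distinct edges of arity between $2$ and $k$. The hypergraphs built by our recursion are more general: their edges form a list, may repeat, and may have arity $0$ or $1$. A hypergraph with an empty edge has no independent set.

We work on a word RAM with $O(\log n)$-bit words. Running times include reading the input, so they are $\Omega(n+m)$. As is customary, we take $2\le\omega\le3$ to be such that $N\times N$ matrices can be multiplied in time $O(N^\omega)$.

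Given a list of $m$ edges of arity at most $k$, we record the first position of each edge in an array indexed by sorted tuples of vertices. With lazy initialisation~\cite[Exercise~2.12]{AHU74}, this takes time $O(m)$. A set of size at most $k$ has $O(1)$ subsets, so we can then find the first edge it contains, if there is one, in time $O(1)$. In particular, exhaustive search computes $I_k(H)$ in time $O(m+n^k)$.

\subsection{Hardness Assumptions}

An $\ell$-clique in an $r$-uniform hypergraph is a set of $\ell$ vertices all of whose $r$-subsets are edges. We recall the two hypotheses named in the theorems.

\begin{hypothesis}[$k$-Clique]
For no $k\ge3$ and $\varepsilon>0$ can $k$-cliques in $N$-vertex graphs be detected in time $O(N^{\omega k/3-\varepsilon})$.
\end{hypothesis}

\begin{hypothesis}[$r$-Uniform Hyperclique, $r\ge3$]
For no $\ell>r$ and $\varepsilon>0$ can $\ell$-cliques in $N$-vertex $r$-uniform hypergraphs be detected in time $O(N^{\ell-\varepsilon})$.
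\end{hypothesis}

\section{\texorpdfstring{$k$}{k}-Independent Set in Hypergraphs of Mixed Arity}

We first prove Theorem~\ref{thm:main}, and then turn to its two refinements.

\subsection{Bounds in the Total Number of Edges}

Theorem~\ref{thm:main} will follow from one algorithm and one pair of reductions.

\begin{theorem}[Counting Algorithm]\label{thm:count}
For every $k\ge1$ and every hypergraph $H$ with $n$ vertices and a list of $m$ edges, $I_k(H)$ can be computed in time $O\big((n^\omega+m)^{\lceil k/3\rceil}\big)$.
\end{theorem}

\begin{theorem}[Reductions]\label{thm:reductions}
Let $k\ge3$, $2\le\gamma\le k$ and $g=\min\{\gamma,3\}$. Suppose that $k$-IS with $m=\Theta(n^\gamma)$ can be solved in time $O(n^\beta)$. Then $k$-cliques can be detected in time $O(N^\beta)$ in $N$-vertex graphs, and in time $O(N^{3\beta/g})$ in $N$-vertex $3$-uniform hypergraphs.
\end{theorem}

We begin with the classical algorithm for graphs, and include its proof for completeness.

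\begin{lemma}[Ne\v{s}et\v{r}il and Poljak~\cite{NP85}]\label{lem:graph}
If $k\ge1$ and all $m$ edges of $G$ have arity at most $2$, then $I_k(G)$ can be computed in time $O(m+n^{\omega\lceil k/3\rceil})$.
\end{lemma}
\begin{proof}
Write $k=k_1+k_2+k_3$ with $0\le k_a\le\lceil k/3\rceil$. Index the rows of a $0/1$ matrix $A_{ab}$ by the $k_a$-sets of vertices and its columns by the $k_b$-sets. An entry is $1$ if the two sets are disjoint and their union is independent. An edge inside the union of three sets lies inside the union of two of them, so $\operatorname{tr}(A_{12}A_{23}A_{31})=\frac{k!}{k_1!\,k_2!\,k_3!}\,I_k(G)$.
\end{proof}

\paragraph*{The recurrence}
Let $H$ have vertex set $V$ and edges $e_1,\dots,e_m$ of arity at most $k$. List them so that $e_1,\dots,e_t$ are the edges of arity at most $2$, and let $G$ be the hypergraph on $V$ with these $t$ edges. For $j>t$, define
\[
H_j=\big(V\setminus e_j;\ \ e_1\setminus e_j,\ \dots,\ e_{j-1}\setminus e_j\big).
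\]

\begin{lemma}[First Violated Edge]\label{lem:first}
We have
\begin{equation}\label{eq:rec}
I_k(H)=I_k(G)-\sum_{j=t+1}^m I_{k-|e_j|}(H_j).
\end{equation}
After $O(m)$ preprocessing, the term with index $j$ can be evaluated \emph{directly}, without building $H_j$, in time $O(n^{k-|e_j|})$.
\end{lemma}
\begin{proof}
A $k$-set is independent in $G$ but not in $H$ exactly if it contains an edge and the first such edge $e_j$ has $j>t$. For $X\supseteq e_j$, we have $e_p\subseteq X$ if and only if $e_p\setminus e_j\subseteq X\setminus e_j$. Hence $X\mapsto X\setminus e_j$ is a bijection from the $k$-sets whose first edge is $e_j$ to the independent $(k-|e_j|)$-sets of $H_j$. This proves~\eqref{eq:rec}. For the direct evaluation, go through the $k$-sets $X\supseteq e_j$ and look up the first edge of each.
\end{proof}

\begin{algorithm}[h]
\begin{algorithmic}[1]
\Procedure{Count}{$H,k$}
\State discard the edges of arity above $k$, and list those of arity at most $2$ first
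\State $c\gets I_k(G)$ \Comment{Lemma~\ref{lem:graph}}
\For{$j=t+1,\dots,m$}
\If{$|e_j|=k$} $c\gets c-I_0(H_j)$ \Comment{evaluated directly}
\Else{} $c\gets c-\textsc{Count}(H_j,\,k-|e_j|)$
\EndIf
\EndFor
\State \Return $c$
\EndProcedure
\end{algorithmic}
\caption{Counting the independent sets of size $k\ge1$.}
\label{alg:count}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Algorithm~\ref{alg:count} is correct by~\eqref{eq:rec}. Put $M=n^\omega+m$ and $q=\lceil k/3\rceil$. We show by induction on $k$ that it runs in time $O(M^q)$.

The work before the loop takes time $O(M^q)$ by Lemma~\ref{lem:graph}. The loop has at most $M$ iterations, so it suffices to bound each by $O(M^{q-1})$. If $|e_j|=k$, the iteration takes time $O(1)$. Otherwise $1\le k-|e_j|\le k-3$, and in particular $q\ge2$. We build $H_j$ in time $O(n+m)=O(M^{q-1})$. It has at most $n$ vertices and $m$ edges, so the recursive call takes time $O(M^{q-1})$ by induction.
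\end{proof}

\paragraph*{Conditional Lower Bounds}
The only tool is padding with vertices that no solution can use.

\begin{observation}[Sparse Embedding~\cite{FKRS26}]\label{obs:pad}
Let $k\ge2$ and let $H$ have $O(n)$ vertices. Add $n$ new vertices, join each of them to every other vertex by an edge of arity $2$, and add arbitrary further edges among the new vertices. The independent $k$-sets do not change, since a $k$-set with a new vertex contains an edge of arity $2$.
\end{observation}

The result has $\Theta(n)$ vertices and $m_2=\Theta(n^2)$. For any $i\ge3$ and $\gamma_i\le i$, the further edges let us raise $m_i$ from $O(n^{\gamma_i})$ to $\Theta(n^{\gamma_i})$. Padding takes time linear in the size of its output.

\begin{proof}[Proof of Theorem~\ref{thm:reductions}]
Take an $r$-uniform hypergraph on $N$ vertices, $r\in\{2,3\}$. Its $k$-cliques are the independent $k$-sets of its complement. Let $n=N$ if $r=2$, and $n=\lceil N^{3/g}\rceil$ if $r=3$. In both cases $N\le n$ and $N^r\le n^\gamma$. Pad the complement to $\Theta(n)$ vertices and $\Theta(n^\gamma)$ edges, using further edges of arity $\max\{3,\lceil\gamma\rceil\}$, and run the assumed algorithm. Since it reads its input, $\beta\ge\gamma$, and the total time is $O(n^\gamma+n^\beta)=O(n^\beta)$.
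\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m>n^3$, then $B=n^k$ and we use exhaustive search. Otherwise, $M=n^\omega+m$ satisfies $M\le2n^3$ and $M^{k/3}=O(B)$. Theorem~\ref{thm:count} gives time $O(B)$ if $3$ divides $k$, and $O(M^{2/3}B)=O(n^2B)$ in general.

For the second part, let $g=\min\{\gamma,3\}$. Then $B=\Theta(n^{\max\{\omega,g\}k/3})$, so we may apply Theorem~\ref{thm:reductions} with $\beta=\max\{\omega,g\}k/3-\varepsilon$. If $g\le\omega$, it detects $k$-cliques in graphs in time $O(N^{\omega k/3-\varepsilon})$. If $g>\omega$ and $k\ge4$, it detects $k$-cliques in $3$-uniform hypergraphs in time $O(N^{k-\varepsilon})$. If $g>\omega$ and $k=3$, then $B=\Theta(m)$, and the assumed time is too short to read the input.
\end{proof}

\subsection{Bounds in the Number of Edges of Each Arity}

We start with the algorithm, which needs no new ingredient.

\begin{proof}[Proof of Theorem~\ref{thm:arity-algo}]
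After the edges of arity $2$, list the remaining edges arity by arity, in order of non-decreasing $m_i$. We evaluate~\eqref{eq:rec} for this list. The preprocessing and the computation of $I_k(G)$ take time $O(m+n^{\omega k/3})$, which is within the claimed bound.

Fix an arity $i\ge3$ with $m_i>0$, and put $q=\lceil(k-i)/3\rceil$. Then $q+1=\lceil(k-i+3)/3\rceil\le k/3$. It suffices to evaluate the $m_i$ terms with $|e_j|=i$ in total time
\[
O\big(n^{\omega k/3}+\min\{m_i^{q+1},\,m_in^{k-i}\}\big).
\]
If $n^{k-i}\le m_i^q$, we evaluate them directly, in total time $O(m_in^{k-i})$. Otherwise $i<k$ and $q\ge1$. By the choice of the order, each $H_j$ with $|e_j|=i$ has at most $n^2+km_i$ edges. We build these hypergraphs and apply Theorem~\ref{thm:count} to each, in total time
\[
O\big(m_i(n^\omega+m_i)^q\big)=O\big((n^\omega+m_i)^{q+1}\big)=O\big(n^{\omega k/3}+m_i^{q+1}\big).\qedhere
\]
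\end{proof}

\paragraph*{Conditional Lower Bounds}
We raise the arity from $r$ to $i$ by attaching $i-r$ dummy vertices to each edge. Offering several sets of dummy vertices lets a solution also choose which part of the given hypergraph it encodes.

\begin{lemma}[Raising the Arity]\label{lem:raise}
Let $3\le r\le i<k$ and $\ell=k-i+r$. Let $F$ be an $r$-uniform hypergraph on $N\le bs$ vertices, where $b,s$ are positive integers and $b=1$ if $i=r$. There is a hypergraph $H$ with $O(s+b^\ell)$ vertices and only edges of arity $2$ and $i$, of which $O(s^rb^\ell)$ have arity $i$, such that $H$ has an independent $k$-set if and only if $F$ has an $\ell$-clique. It can be built in time $O((s+b^\ell)^2+s^rb^\ell)$.
\end{lemma}
\begin{proof}
Add isolated vertices so that $V(F)=[b]\times[s]$. The vertices of $H$ are the \emph{base vertices} $[\ell]\times[s]$ and, for each $\tau\in[b]^\ell$, a separate set $A_\tau$ of $i-r$ dummy vertices. We let $\tau$ map the base vertex $(a,x)$ to the vertex $(\tau_a,x)$ of $F$. The edges of $H$ are:
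\begin{itemize}
\item all pairs of base vertices with the same first coordinate;
\item all pairs of dummy vertices from different sets $A_\tau$;
\item all sets $R\cup A_\tau$, where $R$ consists of $r$ base vertices with distinct first coordinates and the image of $R$ under $\tau$ is not an edge of $F$.
\end{itemize}
The bounds on size and time are immediate, noting that $F$ has at most $(bs)^r\le s^rb^\ell$ edges.

A set that avoids the pairs has at most $\ell$ base vertices and at most $i-r$ dummy vertices. The $k$-sets that avoid the pairs are therefore exactly the sets $\{(1,x_1),\dots,(\ell,x_\ell)\}\cup A_\tau$. Such a set can contain only those edges of the third kind that were created for this $\tau$. (If $i=r$, there is only one $\tau$.) It is thus independent if and only if every $r$ entries of the tuple $((\tau_1,x_1),\dots,(\tau_\ell,x_\ell))$ are distinct and form an edge of $F$, that is, if and only if the tuple is an $\ell$-clique. Every $\ell$-tuple of vertices of $F$ arises in this way.
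\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arity-lb}]
In each case we build an instance and pad it to the prescribed values of $m_2,\dots,m_h$ by Observation~\ref{obs:pad}. This takes time linear in the size of the padded instance, and is therefore dominated by the assumed algorithm.

For the first part, pad the complement of the given $N$-vertex graph, with $n=N$.

In the other two parts we may assume $i<k$, since for $i=k$ the stated times are $o(m_i)$ and hence impossible. Write $\gamma=\gamma_i$. We are given an $r$-uniform hypergraph on $N$ vertices, with $r$ chosen below, and look for a clique of size $\ell=k-i+r>r$.

For the second part, apply Lemma~\ref{lem:raise} with $r=3$, $b=1$ and $s=N$, and pad with $n=\lceil N^{3/\gamma}\rceil\ge N$. Then $m_i=\Theta(N^3)$, and the assumed algorithm takes time $O(m_i^{\ell/3-\varepsilon})=O(N^{\ell-3\varepsilon})$.

For the third part, let $r=\lfloor\gamma\rfloor$ and $\delta=\gamma-r<1$. Apply Lemma~\ref{lem:raise} with
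\[
s=n=\lceil N^{\ell/(\ell+\delta)}\rceil\qquad\text{and}\qquad b=\lceil N/n\rceil .
\]
If $i=r$, then $\delta=0$ and $b=1$, as required. We have $b^\ell=O(n^\delta)$, so the instance has $O(n)$ vertices and $O(n^{r+\delta})=O(n^\gamma)$ edges of arity $i$. After padding, the assumed algorithm takes time $O(n^{\gamma+k-i-\varepsilon})=O(n^{\ell+\delta-\varepsilon})=O(N^{\ell-\varepsilon/2})$.
\end{proof}

\end{document}
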